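\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand \cF{{\cal F}}
\newcommand \cX{{\cal X}}
\newcommand \cZ{{\cal Z}}
\newcommand \E{\mathbb{E}}
\newcommand \KL{{\rm KL}}
\newcommand{\1}{{\rm 1}\kern-0.24em{\rm I}}
\newtheorem{rem}{Remark}

\begin{document}

\title{The Critical Temperature of Aggregation with Exponential Weights.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract} \noindent
Consider $M$ classifiers, $n$ observations and a loss for which $\beta$ is
the best constant of $\beta$-convexity. Exponential weights at temperature
$\beta$, averaged over all sample sizes, mimic the best classifier at the
rate $(\log M)/n$. Lecu\'e conjectured in 2007 that the averaging can be
dropped. We prove that, without averaging, the rate is $((\log M)/n)^{1/2}$
at every temperature below $2\beta$, so the conjecture fails as stated, and
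that the rate $(\log M)/n$ is attained at every temperature from $3\beta$
on. Both statements hold for every smooth convex loss, and neither constant
can be improved. The transition occurs exactly at $2\beta$ for the squared,
logit and exponential losses, and arbitrarily close to $3\beta$ for the
logarithmic loss. In Bayesian terms, $1/3$ is the largest power of the
likelihood for which the posterior predictive attains the rate $(\log M)/n$
in all finite, possibly misspecified, models with bounded likelihood ratios.
\end{abstract}

\section{Introduction}
Let $(X,Y)$ be a random pair with distribution $\pi$ on $\cX\times\{-1,1\}$,
where $\cX$ is an infinite measurable space with measurable singletons. A
classifier is a measurable function $f:\cX\to[-1,1]$, and its risk for a loss
$\phi$ is
$$A^\phi(f)=\E[\phi(Yf(X))].$$
Throughout, $\phi$ is convex, non-constant and twice continuously
differentiable on $[-1,1]$, and $B_\phi=\max\phi-\min\phi$ is its range on
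this interval. The relevant measure of curvature is the following one (cf.
\cite{jrt:08,lec:07}).

\begin{definition}
The loss $\phi$ is {\bf $\beta$-convex} if $(\phi')^2\leq\beta\phi''$ on
$[-1,1]$, that is, if $\exp(-\phi/\beta)$ is concave there. We write
$\beta_\phi$ for the smallest such $\beta$, and $\beta_\phi=\infty$ if there
is none.
\end{definition}
Our examples are the following.
$$\begin{array}{l@{\qquad}l@{\qquad}l}
\phi(x) & \mbox{name} & \beta_\phi\\ \hline
(1-x)^2 & \mbox{squared loss} & 8\\
\log_2(1+e^{-x}) & \mbox{logit loss} & e/\log 2\\
e^{-x} & \mbox{exponential loss} & e\\
(h-1)x^2-x+1,\ h>1 & \mbox{loss $\phi_h$ of \cite{lec:07}} & (2h-1)^2/(2h-2)\\
-\log((1+ax)/2),\ 0<a<1 & \mbox{logarithmic loss } \phi^{\log}_a & 1
\end{array}$$

In the aggregation problem we receive a finite set $\cF$ of classifiers and
$n$ independent copies $(X_i,Y_i)$ of $(X,Y)$. The aim is to predict nearly as
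well as the best element of $\cF$, with no assumption on $\pi$.

\begin{definition}
The {\bf remainder} of an aggregation procedure $\tilde f_n$ is
$$\gamma(n,M)=\sup_{|\cF|\leq M}\ \sup_\pi
\Big(\E[A^\phi(\tilde f_n)]-\min_{f\in\cF}A^\phi(f)\Big).$$
The procedure is {\bf fast} if $\gamma(n,M)\leq C(\log M)/n$ for all
$n\geq1$ and $M\geq2$. It is {\bf slow} if
$\gamma(n,M)\geq c\sqrt{(\log M)/n}$ whenever $M\geq2$ and $n\geq C\log M$.
The constants $c,C>0$ do not depend on $n$ and $M$.
\end{definition}

For the usual $\beta$-convex losses, $(\log M)/n$ is the optimal rate of
aggregation \cite{tsy:03,lec:07,a:09}, and penalized empirical risk
minimization does not attain it \cite{lec:07}. Exponential weights at
temperature $\beta_\phi$ do attain it, provided that one averages the
aggregates built from all initial segments of the sample
\cite{b:87,yang:00,cat:04,jrt:08}. Since the early aggregates ignore most of
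the data, Lecu\'e \cite[Section 6]{lec:07} suggested that the last one should
be optimal by itself. Lecu\'e and Mendelson \cite{lm:13} showed that, for the
squared loss, this is false at sufficiently low temperatures, and asked about
high temperatures. H{\o}gsgaard, Rebeschini and Wegel \cite{hrw:26} recently
proved that the last aggregate is fast above a temperature that depends on the
range, the Lipschitz constant and the modulus of strong convexity of the loss.

We show that the transition is governed by $\beta_\phi$ alone, and we find
the exact window in which it takes place. For every loss, the last aggregate
is slow at temperatures $T<2\beta_\phi$ and fast at temperatures
$T\geq3\beta_\phi$. The constant $2$ is attained by the first four losses
above, and the constant $3$ is approached by the fifth.

Section 2 defines the procedures. Section 3 contains the oracle inequalities
and Section 4 the lower bounds. They are combined in Section 5 and discussed
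in Section 6. The proofs occupy Section 7.

\section{Aggregation Procedures}
Let $A_n^\phi(f)=n^{-1}\sum_{i=1}^n\phi(Y_if(X_i))$. The aggregate with
exponential weights ({\bf AEW}) at temperature $T>0$ is
$$\tilde f_{n,T}=\sum_{f\in\cF}w_n(f)f,\qquad
w_n(f)=\frac{\exp(-nA^\phi_n(f)/T)}{\sum_{g\in\cF}\exp(-nA^\phi_n(g)/T)}.$$
Its remainder is denoted by $\gamma_T(n,M)$. The cumulative aggregate
({\bf CAEW}) is $(n+1)^{-1}\sum_{k=0}^n\tilde f_{k,T}$, with uniform weights
for $k=0$.

Our main inequality is more naturally stated for general {\bf Gibbs
posteriors}. Let $Z_1,Z_2,\ldots$ be independent with law $P$ on a space
$\cZ$, let $(\Theta,\nu)$ be a probability space, and let
$(\theta,z)\mapsto\ell_\theta(z)$ be measurable and bounded. We write
$Pg=\E[g(Z_1)]$ and $P_mg=m^{-1}\sum_{i\leq m}g(Z_i)$, and we put
\begin{equation}\label{gibbs}
S_m(\theta)=-\frac1T\sum_{i=1}^m\ell_\theta(Z_i),\qquad
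dw_m=\frac{e^{S_m}d\nu}{\int e^{S_m}d\nu},\qquad
O_m=\sup_\Theta S_m-\log\int e^{S_m}d\nu.
\end{equation}
The supremum is assumed to be measurable. The quantity $O_m$ is the price of
spreading the prior $\nu$ over $\Theta$. If $\nu$ is uniform on $M$ points,
then $O_m\leq\log M$. The weights of the AEW correspond to $\Theta=\cF$, $\nu$
uniform, $z=(x,y)$ and $\ell_f(z)=\phi(yf(x))$.

\section{Exact Oracle Inequalities.}
For comparison, we first state two known results. The first is from
\cite{jrt:08} and the second from \cite{hrw:26}. Neither is used in our
proofs.

\begin{theorem}\label{known}
\begin{enumerate}[i)]
\item The remainder of the CAEW at temperature $T\geq\beta_\phi$ is at most
$T(\log M)/(n+1)$.
\item If $\phi$ takes values in $[0,B]$, is $G$-Lipschitz and $\mu$-strongly
convex, and if $(G^2/T)e^{B/T}\leq\mu/2$, then
$\gamma_T(n,M)\leq T(\log M)/(n+1)$.
\end{enumerate}
\end{theorem}

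The condition in ii) is not controlled by $\beta_\phi$. For the logarithmic
loss $\beta_\phi=1$, whereas it requires $T\geq2e^{2B_\phi}$. Our main result
says that tripling the temperature in i) always replaces the averaging.

\begin{theorem}\label{three}
If $T\geq3\beta_\phi$, then for all $n\geq1$ and $M\geq2$,
$$\gamma_T(n,M)\leq 7\,T\,e^{5B_\phi/T}\,\frac{\log M}{n}.$$
\end{theorem}

This follows from an inequality for Gibbs posteriors in which no convexity
is assumed.

\begin{theorem}\label{general}
Suppose that $0\leq\ell_\theta(z)\leq B$ for all $\theta$ and $z$. Let $T>0$,
$n\geq1$ and $L=\max_{n\leq m\leq n+2}\E[O_m]$. Then
$$\E\Big[-\frac T3\log\int e^{-3\ell_\theta(Z_{n+1})/T}\,dw_n(\theta)\Big]
\leq\inf_{\theta\in\Theta}P\ell_\theta+7\,T\,e^{5B/T}\,\frac Ln.$$
\end{theorem}

\begin{rem}
Theorem \ref{general} also covers regression, density estimation and
continuous priors. For instance, let $\nu$ be uniform on the unit ball
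$\Theta$ of a norm on $\mathbb{R}^d$, and let $\ell_\theta(z)$ be
$G$-Lipschitz in $\theta$. Integrating over $(1-1/m)\theta_0+\Theta/m$, where
$\theta_0$ maximizes $S_m$, gives $O_m\leq d\log m+2G/T$.
\end{rem}

Say that $\phi$ has {\bf log-concave slope} if $\log|\phi'|$ is concave on
every subinterval of $[-1,1]$ on which $\phi'$ does not vanish. The squared,
logit and exponential losses and all the $\phi_h$, $h>1$, have this property.
For such losses a lower temperature suffices.

\begin{theorem}\label{two}
If $\phi$ has log-concave slope and $T\geq2\beta_\phi$, then
$$\gamma_T(n,M)\leq T\,\frac{\log M}{n+1}.$$
\end{theorem}

Theorem \ref{two} is proved by a pointwise leave-one-out comparison. This is
the random design counterpart of the use of Stein's formula by Leung and
Barron \cite{lb:06}, where the factor $2$ already appears for Gaussian noise.
We claim no novelty for this device, nor for the case of the squared loss,
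which is the main subject of \cite{hrw:26}. The role of Theorem \ref{two} is
to match the lower bound below. Theorem \ref{three} needs a different
argument, because the pointwise comparison fails for $\phi^{\log}_a$ at any
fixed temperature when $a$ is close to $1$.

\section{Suboptimality of Exponential Weights.}
\begin{theorem}\label{lower}
\begin{enumerate}[i)]
\item For every loss $\phi$ and every $T<2\beta_\phi$, the AEW at temperature
$T$ is slow.
\item For every $T<3$ there is $a_0<1$ such that, for all $a\in(a_0,1)$, the
AEW at temperature $T$ is slow for the loss $\phi^{\log}_a$.
\item For every $T>0$ and $n\geq T^2$, the remainder $\gamma_T(n,2)$ for the
loss $\phi_a^{\log}$ tends to infinity as $a\to1$.
\end{enumerate}
\end{theorem}

\begin{rem}
The distributions used in the proof have $Y=1$ almost surely. They therefore
satisfy the margin assumption of \cite{tsy:04} with every exponent
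$\kappa\geq1$.
\end{rem}

\begin{rem}
The order in i) and ii) is exact. Indeed
$\sum_fw_n(f)A_n^\phi(f)\leq\min_fA_n^\phi(f)+T(\log M)/n$, so Jensen's and
Hoeffding's inequalities give, at every temperature,
$$\gamma_T(n,M)\leq T\,\frac{\log M}{n}+B_\phi\sqrt{\frac{\log M}{2n}}.$$
\end{rem}

The idea of using nearly tied classifiers and a normal approximation comes
from \cite{lm:13}, where a lower bound of order $n^{-1/2}$ in expectation is
obtained for two functions and small $T$. To reach the exact constants we
place the log-ratios of the weights on a lattice and choose its offset.
Point iii) shows that the range of the loss, which does not affect the
temperature in Theorem \ref{three}, has to affect the constant.

\section{Critical Temperatures.}
The two preceding sections give the following answer to the question of
\cite{lec:07}.

\begin{theorem}\label{summary}
\begin{enumerate}[i)]
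\item Let $\beta,T>0$. The AEW at temperature $T$ is fast for all
$\beta$-convex losses if and only if $T\geq3\beta$.
\item If $\phi$ has log-concave slope, the AEW is fast for $T\geq2\beta_\phi$
and slow for $T<2\beta_\phi$.
\item For any loss $\phi$, the AEW is fast at some fixed temperature if and
only if $\beta_\phi<\infty$. It is always slow at the temperature
$\beta_\phi$, at which the CAEW is fast.
\end{enumerate}
\end{theorem}

In particular, the critical temperature is $16$ for the squared loss,
$2e/\log2$ for the logit loss, $2e$ for the exponential loss, and
$(2h-1)^2/(h-1)$ for $\phi_h$.

\section{Discussion.}
The constants $2$ and $3$ have a simple origin. Give a fresh observation the
weight $\lambda$, and let $\Psi(\lambda)$ be the expected change in the
logarithm of the normalizing constant of the weights, with all losses measured
relative to the best classifier. The function $\Psi$ is convex, and the excess
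risk of the AEW is at most $-\beta\Psi(T/\beta)$ for a $\beta$-convex loss.
The slope $\Psi'(1)$ is, up to sign and scale,the training error, and is nonnegative up to $(\log M)/n$. If $\Psi$ were a
parabola, as it nearly is when the loss differences are small, we would have
$\Psi(2)=2\Psi'(1)$. This is the threshold $2$. In general we prove only that
the slope gains as much on $[1,2]$ as on $[0,1]$, which yields
$\Psi(3)\geq3\Psi'(1)$ up to a small error. Nothing better is true, because on
a lattice the gains can occur just before the integers.

Theorem \ref{general} has a Bayesian reading. Let $p_1,\ldots,p_M$ be positive
densities whose ratios are at most $e^B$, and let $\hat p$ be the predictive
density obtained from the uniform prior and the likelihood raised to a power
$\alpha$ (cf. \cite{gvo:17,bpy:19}). Take
$\ell_j=\log(\max_kp_k/p_j)$ and $T=1/\alpha$. If $\alpha\leq1/3$, then
Theorem \ref{general} and Jensen's inequality give, for every $P$,
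$$\E[\KL(P\|\hat p)]\leq\min_j\KL(P\|p_j)
+\frac{7e^{5\alpha B}}{\alpha}\,\frac{\log M}{n}.$$
By Theorem \ref{lower} ii), for each $\alpha>1/3$ there is a bound $B$ for
which the worst excess is of order $\sqrt{(\log M)/n}$. For $\alpha>1/2$, and
in particular for the ordinary Bayes rule, this happens for every $B>0$, by
Theorem \ref{lower} i). In the same way, for a bounded $\eta$-mixable loss,
Theorem \ref{general} shows that the last iterate of Vovk's aggregating
algorithm \cite{v:90} with learning rate $\eta/3$ is fast.

Two questions remain open. We have no formula for the behaviour of an
arbitrary individual loss inside the window $[2\beta_\phi,3\beta_\phi)$, and
we do not know whether the exponential dependence on $B_\phi/T$ in Theorem
\ref{three} can be made linear. All our statements are in expectation.
Optimal deviation bounds are obtained by other procedures
\cite{a:07,lr:14}.

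\section{Proofs.}
We write $\langle g\rangle_w=\int g\,dw$. Given a family $\ell_\theta$ and a
temperature $T$, put $\xi_\theta=-\ell_\theta/T$. For a probability $w$ on
$\Theta$ and $z\in\cZ$, let
$$\psi_{w,z}(\lambda)=\log\langle e^{\lambda\xi(z)}\rangle_w,\qquad
dw^z=\frac{e^{\xi(z)}dw}{\langle e^{\xi(z)}\rangle_w}.$$
Thus $w_{m+1}=w_m^{Z_{m+1}}$. We abbreviate $\psi=\psi_{w_n,Z_{n+1}}$. This
cumulant generating function was used by Watanabe \cite{w:10} to compare
training and prediction errors in a fixed model. Step 2 below is in the spirit
of the stochastic stability of spin glasses \cite{ac:98}. Two lemmas are
proved at the end of the section.

\medskip\noindent{\bf Proof of Theorem \ref{general}:}
Put $K=B/T$, so that $-K\leq\xi_\theta\leq0$; we may assume that $K>0$. Let
$\bar\xi=\sup_\theta P\xi_\theta$ and $\delta=L/n$. We have to prove that
\begin{equation}\label{goal}
\E[\psi(3)]\geq3\bar\xi-21e^{5K}\delta,
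\end{equation}
since multiplying by $-T/3$ then gives the theorem.

By (\ref{gibbs}),
\begin{equation}\label{occam}
O_m=\big(\sup S_m-\langle S_m\rangle_{w_m}\big)+\KL(w_m\|\nu),
\end{equation}
and both terms are nonnegative. For $n\leq m\leq n+2$, each of them therefore
has expectation at most $L$. Define
$$r_m=\bar\xi-\E\langle P\xi\rangle_{w_m}\geq0,\qquad
s_m=\frac1m\E\langle S_m\rangle_{w_m}-\bar\xi.$$
Since $\E[\sup S_m]\geq m\bar\xi$, we have
\begin{equation}\label{train}
s_{n+1}\geq-\delta,\qquad s_{n+2}\geq-\delta.
\end{equation}

\smallskip\noindent{\it Step 1: three slopes.} Let
$$V(w,z)={\rm Var}_w(\xi(z)),\qquad
J(w,z)=\psi_{w,z}'(1)-\psi_{w,z}'(0)
=\langle\xi(z)\rangle_{w^z}-\langle\xi(z)\rangle_w.$$
For $0\leq\lambda\leq1$, the number $\psi_{w,z}''(\lambda)$ is the variance of
$\xi(z)$ under a measure whose density with respect to $w$ lies in
$[e^{-K},e^K]$. It is therefore between $e^{-K}V(w,z)$ and $e^KV(w,z)$. Hence
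\begin{equation}\label{curv}
J(w,z)\leq e^KV(w,z),\qquad
\psi_{w,z}(1)\geq\psi_{w,z}'(0)+\tfrac12e^{-K}V(w,z).
\end{equation}
Set
$$v=\E[V(w_n,Z_{n+1})],\quad b_m=\E[J(w_m,Z_{m+1})],\quad
b^*=\E[J(w_{n+1},Z_{n+1})].$$
Independence gives $\E\langle\xi(Z_{m+1})\rangle_{w_m}=\bar\xi-r_m$. Since
$w_{m+1}$ is a symmetric function of $Z_1,\ldots,Z_{m+1}$, we also have
\begin{equation}\label{exch}
\E\langle\xi(Z_{m+1})\rangle_{w_{m+1}}=\bar\xi+s_{m+1}.
\end{equation}
Thus $b_m=r_m+s_{m+1}$, and (\ref{train}) and (\ref{curv}) yield
\begin{equation}\label{rv}
r_n\leq e^Kv+\delta.
\end{equation}
By convexity of $\psi$, we have $\psi(3)\geq\psi(1)+\psi'(1)+\psi'(2)$.
Moreover $\psi'(2)=\psi'(1)+J(w_{n+1},Z_{n+1})$. Taking expectations and using
(\ref{train}), (\ref{curv}) and (\ref{exch}), we obtain
\begin{equation}\label{step1}
\E[\psi(3)]-3\bar\xi\geq b^*-r_n+\tfrac12e^{-K}v-2\delta.
\end{equation}
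It remains to show that $b^*$ is almost as large as $r_n$.

\smallskip\noindent{\it Step 2: counting an observation twice has as much
effect as adding a new one.} We claim that, for $0<\varepsilon<1$,
\begin{equation}\label{step2}
b^*\geq(1-\varepsilon)b_{n+1}-\frac{Ke^{2K}}{4\varepsilon}\,\delta.
\end{equation}
Let $q=1-e^{-K}$. For $l\geq0$ and
$\vec\theta=(\theta,\theta',\theta_1,\ldots,\theta_l)\in\Theta^{l+2}$, define
the function on $\cZ$
$$g_{l,\vec\theta}=\tfrac12(\xi_\theta-\xi_{\theta'})
(e^{\xi_\theta}-e^{\xi_{\theta'}})\prod_{i=1}^l(1-e^{\xi_{\theta_i}}).$$
It takes values in $[0,U_l]$, where $U_l=Kq^{l+1}/2$. We have
$J={\rm Cov}_w(\xi,e^\xi)/\langle e^\xi\rangle_w$ and
$1/\langle e^\xi\rangle_w=\sum_{l\geq0}\langle1-e^\xi\rangle_w^l$, so
\begin{equation}\label{replica}
J(w,z)=\sum_{l\geq0}\int g_{l,\vec\theta}(z)\,dw^{\otimes(l+2)}(\vec\theta).
\end{equation}
Let $\lambda_l=2\varepsilon/U_l$. From $e^{-u}\leq1-u+u^2/2$ for $u\geq0$, any
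$g$ with values in $[0,U_l]$ satisfies
$Pe^{-\lambda_lg}\leq\exp(-\lambda_l(1-\varepsilon)Pg)$. We apply Lemma
\ref{change} with $m=n+1$, the prior $\nu^{\otimes(l+2)}$ and
$\rho=w_{n+1}^{\otimes(l+2)}$. By (\ref{occam}) the expected divergence is at
most $(l+2)L$, and so
$$\E\int\big[(1-\varepsilon)Pg_{l,\vec\theta}-P_{n+1}g_{l,\vec\theta}\big]
\,dw_{n+1}^{\otimes(l+2)}
\leq\frac{K(l+2)q^{l+1}}{4\varepsilon}\,\delta.$$
Sum over $l$, using (\ref{replica}) and
$\sum_l(l+2)q^{l+1}\leq(1-q)^{-2}=e^{2K}$. Since
$\E[PJ(w_{n+1},\cdot)]=b_{n+1}$ and, by symmetry,
$\E[P_{n+1}J(w_{n+1},\cdot)]=b^*$, this proves (\ref{step2}).

\smallskip\noindent{\it Step 3: one more observation hardly changes the mean
risk.} We claim that, for $0<\lambda\leq1/K$,
\begin{equation}\label{step3}
r_{n+1}\geq r_n-2\lambda e^Kv-(1+2/\lambda)\delta.
\end{equation}
Let $g_{\theta,\theta'}=\xi_\theta-\xi_{\theta'}$ and
$\rho=w_{n+1}\otimes w_n$, so that
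$r_n-r_{n+1}=\E\langle Pg\rangle_\rho$. From $e^u\leq1+u+u^2$ for $|u|\leq1$,
we get $Pe^{-\lambda g}\leq\exp(-\lambda(Pg-\lambda Pg^2))$. Lemma
\ref{change} with $m=n$ and the prior $\nu\otimes\nu$ gives
$$r_n-r_{n+1}\leq\E\langle P_ng\rangle_\rho
+\lambda\,\E\langle Pg^2\rangle_\rho+2\delta/\lambda.$$
By (\ref{occam}),
$$\langle P_ng\rangle_\rho
=\frac{\langle S_n\rangle_{w_{n+1}}-\langle S_n\rangle_{w_n}}{n}
\leq\frac{O_n}{n},$$
which has expectation at most $\delta$. Since $dw_{n+1}/dw_n\leq e^K$,
$$\langle Pg^2\rangle_\rho\leq e^K\langle Pg^2\rangle_{w_n\otimes w_n}
=2e^KPV(w_n,\cdot),$$
which has expectation $2e^Kv$. This proves (\ref{step3}).

\smallskip\noindent{\it Step 4: conclusion.} Take $\varepsilon=e^{-2K}/4$ and
$\lambda=e^{-2K}/8\leq1/K$. By (\ref{train}) and (\ref{step3}),
$$b_{n+1}=r_{n+1}+s_{n+2}\geq r_n-\tfrac14e^{-K}v-(2+16e^{2K})\delta.$$
By (\ref{rv}), $\varepsilon r_n\leq\frac14e^{-K}v+\delta$. Inserting these two
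bounds in (\ref{step2}) gives
$$b^*\geq r_n-\tfrac12e^{-K}v-(3+16e^{2K}+Ke^{4K})\delta.$$
The terms in $r_n$ and $v$ now cancel in (\ref{step1}). As
$5+16e^{2K}+Ke^{4K}\leq21e^{5K}$, we obtain (\ref{goal}).
\hfill$\blacksquare$

\medskip\noindent{\bf Proof of Theorem \ref{three}:}
Subtracting a constant, assume that $0\leq\phi\leq B_\phi$. Since
$T/3\geq\beta_\phi$, the function $\exp(-3\phi/T)$ is concave. Hence, for all
$(x,y)$,
$$\phi(y\tilde f_{n,T}(x))\leq
-\frac T3\log\sum_{f\in\cF}w_n(f)\exp\big(-3\phi(yf(x))/T\big).$$
Now apply Theorem \ref{general} with $L\leq\log M$.
\hfill$\blacksquare$

\medskip\noindent{\bf Proof of Theorem \ref{two}:}
Write $\beta=\beta_\phi$. We first show that, for $u,u_0\in[-1,1]$ and
$\Delta=\phi(u)-\phi(u_0)$,
\begin{equation}\label{tangent}
\Delta e^{-\Delta/T}\geq\phi'(u_0)(u-u_0).
\end{equation}
Suppose that $\Delta<0$. Concavity of $e^{-\phi/\beta}$ and the inequality
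$e^x-1\geq xe^{x/2}$ for $x\geq0$ give
$$\phi'(u_0)(u-u_0)\leq-\beta(e^{|\Delta|/\beta}-1)
\leq-|\Delta|e^{|\Delta|/(2\beta)}\leq\Delta e^{-\Delta/T}.$$
Suppose next that $\Delta\geq0$. We may assume that the right side of
(\ref{tangent}) is positive and, after a reflection, that $u>u_0$ and
$\phi'(u_0)>0$. Then $\phi'$ is positive on $[u_0,u]$ and $\phi''/\phi'$ is
nonincreasing there. For $t\in[u_0,u]$ it follows that
$$\phi'(t)-\phi'(u_0)=\int_{u_0}^t\frac{\phi''}{\phi'}\,\phi'
\geq\frac{\phi''(t)}{\phi'(t)}\big(\phi(t)-\phi(u_0)\big)
\geq\frac{\phi'(t)}{\beta}\big(\phi(t)-\phi(u_0)\big).$$
Integrating over $t$, we get
$$\phi'(u_0)(u-u_0)\leq\Delta-\frac{\Delta^2}{2\beta}
\leq\Delta-\frac{\Delta^2}{T}\leq\Delta e^{-\Delta/T}.$$
This proves (\ref{tangent}).

Apply (\ref{tangent}) with $u_0=Y_{n+1}\tilde f_{n,T}(X_{n+1})$ and
$u=Y_{n+1}f(X_{n+1})$, and average over $f$ with the weights $w_n(f)$. The
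right side averages to zero. After normalization, this reads
$$\phi\big(Y_{n+1}\tilde f_{n,T}(X_{n+1})\big)\leq
\sum_{f\in\cF}w_{n+1}(f)\,\phi(Y_{n+1}f(X_{n+1})).$$
By symmetry, the right side has the same expectation as
$\sum_fw_{n+1}(f)A^\phi_{n+1}(f)$. By (\ref{occam}), this sum is at most
$\min_fA_{n+1}^\phi(f)+T(\log M)/(n+1)$. Taking expectations completes the
proof.
\hfill$\blacksquare$

\medskip\noindent{\bf Proof of Theorem \ref{lower}:}
We begin with a reduction. Let $I\subset[-1,1]$ be a closed interval on which
$\phi$ is strictly monotone and $e^{-\phi/\beta}$ is {\it convex}, for some
$\beta>0$. Write $\phi(I)=[u-Th,u+Th]$ with $h>0$, and put $\Lambda=T/\beta$.
Let $P$ be a law on a finite set $\cZ$, which we identify with a subset of
$\cX$. Let $(\xi_\theta)$ be a finite family of distinct functions from $\cZ$
to $[-h,h]$ that contains the zero function and satisfies $P\xi_\theta\leq0$.
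Take $X\sim P$ and $Y=1$, and define $f_\theta:\cZ\to I$ by
$\phi(f_\theta)=u-T\xi_\theta$, with $f_\theta=0$ outside $\cZ$. Then
$\min_\theta A^\phi(f_\theta)=u$, and the weights of the AEW are
$w_n(\theta)\propto\exp\sum_{i\leq n}\xi_\theta(X_i)$. Jensen's inequality for
$e^{-\phi/\beta}$ gives
\begin{equation}\label{reduce}
\E[A^\phi(\tilde f_{n,T})]-\min_\theta A^\phi(f_\theta)
\geq-\beta\,\E[\psi(\Lambda)].
\end{equation}
Let $H(s)=\log(1+e^s)$ and
$$D(s,t)=H(s+t)-H(s)-tH'(s),\qquad
\Gamma(c)=\sum_{k\in\mathbb{Z}}D(c+kh,\Lambda h).$$
By (\ref{reduce}) and Lemma \ref{lattice} with $d=\lfloor\log_2M\rfloor$, the
AEW is slow as soon as $\Gamma(c)<\Lambda h$ for some real $c$.

i) Choose $\beta\in(T/2,\beta_\phi)$. By continuity, there is a nondegenerate
closed interval $I$ on which $(\phi')^2>\beta\phi''\geq0$. It has the required
properties, and $\Lambda<2$. Taylor's formula and $\int H''=1$ give
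$\int D(s,t)\,ds=t^2/2$. Therefore
$$\frac1h\int_0^h\Gamma(c)\,dc=\frac{\Lambda^2h}{2}<\Lambda h,$$
and a suitable $c$ exists.

ii) By i), we may assume that $2\leq T<3$. The function
$\exp(-\phi_a^{\log})$ is affine, so we can take $I=[-1,1]$, $\beta=1$ and
$\Lambda=T$. Then $h=(2T)^{-1}\log((1+a)/(1-a))$ tends to infinity as $a\to1$.
Let $c=\tau h$, where $\tau=(3-\Lambda)/4$. We use
$D(s,\Lambda h)\leq\Lambda he^{-s}$ for $s>0$ and
$D(s,\Lambda h)\leq H(s+\Lambda h)$ for $s<0$. They give
$$\frac{\Gamma(\tau h)}{h}\leq\Lambda\sum_{k\geq0}e^{-(\tau+k)h}
+\sum_{k\geq1}\frac{H((\Lambda+\tau-k)h)}{h}.$$
Since $2<\Lambda+\tau<3$, the right side converges as $h\to\infty$ to
$$(\Lambda+\tau-1)+(\Lambda+\tau-2)=2\Lambda-3+2\tau<\Lambda.$$

iii) Take $I$, $\beta$, $\Lambda$ and $h$ as in ii). Let $\cZ=\{0,1\}$ and
$P(\{1\})=p<1/(n+T)$. Consider the two functions $\xi_0=0$ and
$\xi_1(z)=h(z-1/(n+T))$. With $N=\sum_{i\leq n}Z_i$, we have
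$$\lim_{h\to\infty}\frac{\E[\psi(T)]}{h}
=\E\Big[(N+TZ_{n+1}-1)_+-\Big(N-\frac{n}{n+T}\Big)_+\Big].$$
The right side is a polynomial in $p$ that vanishes at $p=0$. Its derivative
there is $(T-1)_+-nT/(n+T)$, which is negative when $n\geq T^2$. Fix $p>0$ so
small that the polynomial is negative, and let $a\to1$ in (\ref{reduce}).
\hfill$\blacksquare$

\medskip\noindent{\bf Proof of Theorem \ref{summary}:}
In i), sufficiency is Theorem \ref{three}. For necessity, observe that the
loss $\beta\phi_a^{\log}$ is $\beta$-convex and that its AEW at temperature
$T$ is the AEW of $\phi_a^{\log}$ at temperature $T/\beta$; then apply Theorem
\ref{lower} ii). Point ii) combines Theorem \ref{two} and Theorem \ref{lower}
i). Point iii) follows from Theorem \ref{three} and Theorem \ref{lower} i),
the statement about the CAEW being Theorem \ref{known} i).
\hfill$\blacksquare$

\medskip
The first lemma is the standard change of measure of PAC-Bayesian analysis
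(cf. \cite{cat:04}).

\begin{lemma}\label{change}
Let $(\Theta,\nu)$ be a probability space and $\lambda>0$. Let $g_\theta(z)$
and $a_\theta$ be bounded and measurable, with
$Pe^{-\lambda g_\theta}\leq e^{-\lambda a_\theta}$ for all $\theta$. Then
every random probability measure $\rho$ on $\Theta$ satisfies
$$\E\int(a_\theta-P_mg_\theta)\,d\rho(\theta)
\leq\frac{\E[\KL(\rho\|\nu)]}{\lambda m}.$$
\end{lemma}

\noindent{\bf Proof:}
Let $W_\theta=\lambda m(a_\theta-P_mg_\theta)$. By independence,
$\E[e^{W_\theta}]\leq1$. The variational formula for the relative entropy
gives $\int W\,d\rho\leq\KL(\rho\|\nu)+\log\int e^Wd\nu$, and the last term
has nonpositive expectation by Jensen's inequality.
\hfill$\blacksquare$

\medskip
The second lemma provides the lattice construction. The functions $H$, $D$ and
$\Gamma$ are those of the proof of Theorem \ref{lower}.

\begin{lemma}\label{lattice}
Let $\Lambda,h>0$ and $c\in\mathbb{R}$ satisfy $\Gamma(c)<\Lambda h$. There
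are constants $c_0,C_0>0$ such that the following holds for all integers
$d\geq1$ and $n\geq C_0d$. There exist a law $P$ on $\{0,\ldots,d\}$ and
distinct functions $\xi_\theta:\{0,\ldots,d\}\to[-h,h]$, indexed by
$\theta\in\{0,1\}^d$, with $\xi_0=0$ and $P\xi_\theta\leq0$, for which the
uniform prior gives
$$\E[\psi(\Lambda)]\leq-c_0\sqrt{d/n}.$$
\end{lemma}

\noindent{\bf Proof:}
Fix $t>0$ and $0<\varepsilon\leq1/2$, to be chosen at the end. Let $P$ give
mass $p=\varepsilon/d$ to each of $1,\ldots,d$ and the remaining mass to $0$.
Put
$$\sigma^2=np(1-p),\qquad k_0=\lceil np+t\sigma\rceil,\qquad
\mu=\frac{hk_0-c}{n},$$
and define
$$\xi_\theta(z)=\sum_{j=1}^d\theta_j\big(h\1_{(z=j)}-\mu\big).$$
Below, $o(1)$ refers to $\sigma\to\infty$, uniformly in $n$ and $d$. Since
$\sigma^2\geq\varepsilon n/(2d)$, we can make $\sigma$ large by increasing
$C_0$. We have $n(\mu-hp)=ht\sigma(1+o(1))$ and $\sigma^2\leq np$. Thus
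$hp\leq\mu\leq2hp\leq h$ for large $\sigma$, which gives $P\xi_\theta\leq0$
and $-h\leq-d\mu\leq\xi_\theta\leq h$.

Let $N_j$ be the number of indices $i\leq n$ with $Z_i=j$; it is binomial with
parameters $n$ and $p$. Under $w_n$ the coordinates $\theta_j$ are
independent, with log-odds
$$y_j=hN_j-n\mu=c+h(N_j-k_0).$$
Hence
$\psi(\Lambda)=\sum_j[H(y_j+\Lambda(h\1_{(Z_{n+1}=j)}-\mu))-H(y_j)]$.
Writing $y=y_1$, we obtain
\begin{align}
\frac{\E[\psi(\Lambda)]}{d}={}&-\Lambda(\mu-hp)\,\E[H'(y)]
+p\,\E[D(y,\Lambda(h-\mu))]\nonumber\\
&+(1-p)\,\E[D(y,-\Lambda\mu)].\label{split}
\end{align}
We multiply by $\sigma/p$ and estimate the three terms separately. Let $\Phi$
be the standard normal distribution function. The de Moivre--Laplace local
limit theorem states that
$$\sup_k\big|\sigma\mathbb{P}(N_1=k)-\Phi'((k-np)/\sigma)\big|=o(1).$$
In particular, $\sigma\mathbb{P}(N_1=k)\leq1$ for all $k$ when $\sigma$ is
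large. Also, $0<H''(s)\leq e^{-|s|}$ implies
\begin{equation}\label{Dbound}
0\leq D(s,u)\leq\tfrac12u^2e^{|u|-|s|}.
\end{equation}

The differences $H'(c+kh)-\1_{(k\geq0)}$ are absolutely summable over
$k\in\mathbb{Z}$. Therefore
$\E[H'(y)]=\mathbb{P}(N_1\geq k_0)+o(1)=1-\Phi(t)+o(1)$. Since
$\sigma^2/(np)=1-p$, the first term contributes at most
$$-(1-\varepsilon)\Lambda h\,t\,(1-\Phi(t))+o(1).$$
The function $D(s,\cdot)$ is increasing on $[0,\infty)$. By (\ref{Dbound}) and
dominated convergence, the second term contributes at most
$$\sum_{k\in\mathbb{Z}}\sigma\mathbb{P}(N_1=k_0+k)\,D(c+kh,\Lambda h)
=\Phi'(t)\Gamma(c)+o(1).$$
By (\ref{Dbound}) and $\mu\leq2hp\leq h$, the third term contributes at most
$$2\Lambda^2h^2e^{\Lambda h}\,p\sum_{k\in\mathbb{Z}}e^{-|c+kh|}
\leq C_1\varepsilon,$$
where $C_1$ depends only on $\Lambda$, $h$ and $c$. Altogether,
$$\frac{\sigma}{dp}\,\E[\psi(\Lambda)]\leq
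\Phi'(t)\Gamma(c)-(1-\varepsilon)\Lambda h\,t\,(1-\Phi(t))
+C_1\varepsilon+o(1).$$
Now $t(1-\Phi(t))/\Phi'(t)\to1$ as $t\to\infty$, and $\Gamma(c)<\Lambda h$. We
can thus choose $t$ large, then $\varepsilon$ small, then $C_0$ large, so that
the right side is at most $-c_1$ for some $c_1>0$. Finally,
$dp/\sigma\geq d\sqrt{p/n}=\sqrt{\varepsilon d/n}$.
\hfill$\blacksquare$

\end{document}
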